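\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bg}{\overline g}

\begin{document}

\title[Balanced stacked spheres]{Balanced stacked spheres and the balanced generalized lower bound theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klee and Novik conjectured that, for $1\le r\le d/2$, a balanced simplicial $d$-polytope satisfies $h_{r-1}/\binom d{r-1}=h_r/\binom dr$ if and only if it can be decomposed into combinatorial cross-polytopes without introducing faces of dimension $\le d-r$. This was known for $r\le 2$. We prove the conjecture for all $r$, together with its analogue for balanced homology spheres over $\FF_2$. The cross-polytopes arise as the common eigenvectors of certain operators on the top homology of rank-selected subcomplexes. To show that they form a homology ball, we embed the Stanley--Reisner ring of a uniformly Cohen--Macaulay complex into its canonical module. We also show that the decomposition is unique, and give a numerical criterion for the balanced stacked property of homology manifolds.
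\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extremal cases of the lower bound inequalities for balanced simplicial polytopes. A simplicial $d$-polytope, or a simplicial complex of dimension $d-1$, is called {\em balanced} if its graph is $d$-colorable. If its $h$-vector is $(h_0,\dots,h_d)$, its {\em balanced $g$-numbers} are
$$\bg_r=r h_r-(d-r+1)h_{r-1}.$$
Thus $\bg_r$ is a positive multiple of $h_r/\binom dr-h_{r-1}/\binom d{r-1}$.

The generalized lower bound theorem was conjectured by McMullen and Walkup \cite{MW} and proved by Stanley \cite{St2} and Murai--Nevo \cite{MN}. It says that a simplicial $d$-polytope satisfies $h_{r-1}\le h_r$ for $r\le d/2$, with equality exactly when it can be triangulated without new faces of dimension $\le d-r$. Klee and Novik \cite[Conjecture 5.5]{KN} proposed a balanced version, in which cross-polytopes take the place of simplices: a balanced simplicial $d$-polytope should satisfy $\bg_r\ge0$ for $r\le d/2$, with equality if and only if it has the balanced $(r-1)$-stacked property defined below.

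The inequality was proved for $r=2$ by Goff--Klee--Novik \cite{GKN} and for all $r$ by Juhnke-Kubitzke and Murai \cite{JM}. It was extended to manifolds in \cite{JMNS}, and Oba \cite{Ob} refined it by a multigraded Lefschetz theorem. As for equality, Klee and Novik proved the `if' part \cite[Theorem 5.8]{KN}, and the `only if' part for $r\le2$ \cite[Theorem 4.1]{KN}. To our knowledge, the `only if' part has remained open for every $r\ge3$. Our purpose is to prove it.

We begin with some terminology. Let $\Delta$ be a balanced simplicial complex of dimension $d-1$. We fix a proper coloring $V=V_1\sqcup\dots\sqcup V_d$ of its vertices by $[d]=\{1,\dots,d\}$. A subset of $V$ is {\em colorful} if it has at most one vertex of each color, and its {\em type} is the set of its colors. For $S\subset[d]$, let $\Delta_S$ be the subcomplex of faces whose type is contained in $S$, let $f_S(\Delta)$ be the number of faces of type $S$, and let
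$$h_S(\Delta)=\sum_{T\subset S}(-1)^{\#S-\#T}f_T(\Delta).$$
Then $h_i(\Delta)=\sum_{\#S=i}h_S(\Delta)$.

Homology spheres, balls and manifolds are always taken over $\FF_2$. Thus $\Delta$ is a {\em homology sphere} if the link $\lk_\Delta(F)$ of every face $F$, including $\emptyset$, has the $\FF_2$-homology of a sphere of dimension $d-1-\#F$. This class contains all triangulated spheres. A {\em homology manifold} is a pure complex whose vertex links are homology spheres or homology balls, and it is {\em closed} if they are all homology spheres.

An {\em octahedral sphere of type $T\subset[d]$} is a join of two-point complexes $U_j\subset V_j$, one for each $j\in T$. Given distinct octahedral spheres $C^1,\dots,C^N$ of type $[d]$, we attach a $d$-cell to $C^1\cup\dots\cup C^N$ along each of them. The resulting regular CW complex $X$ is a {\em balanced cross-polytopal complex}. It is triangulated by the union of cones
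$$\widehat X=(p_1*C^1)\cup\dots\cup(p_N*C^N),$$
where $p_1,\dots,p_N$ are new vertices, and we call $X$ a homology ball or manifold if $\widehat X$ is one. A closed balanced homology manifold $\Delta$ has the {\em balanced $(r-1)$-stacked property} (cf.\ \cite[Definition 5.3]{KN}) if some such $X$ is a homology manifold with boundary $\Delta$ and all faces of $X$ of dimension $\le d-r$ belong to $\Delta$. Our main result is the following.

\begin{theorem}
\label{main1}
Let $\Delta$ be a balanced homology sphere of dimension $d-1$ and let $1\le r\le d/2$. Then the three conditions below are equivalent.
\begin{itemize}
\item[(i)] $\bg_r(\Delta)=0$.
\item[(ii)] There is an integer $N$ such that $h_S(\Delta)=N$ for all $S\subset[d]$ with $r-1\le\#S\le d-r+1$.
\item[(iii)] $\Delta$ has the balanced $(r-1)$-stacked property.
\end{itemize}
In this case the complex $X$ in (iii) is unique and is a homology ball with $N$ cells of dimension $d$. Their boundaries are exactly the octahedral spheres of type $[d]$ whose faces of dimension $\le r-1$ belong to $\Delta$.
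\end{theorem}

For a polytope, $X$ is a decomposition of the polytope itself. Together with \cite{JM}, this establishes the whole of the conjecture of Klee and Novik.

\begin{theorem}
\label{main2}
Let $P\subset\RR^d$ be a balanced simplicial $d$-polytope with $\bg_r(P)=0$, where $1\le r\le d/2$, and let $X$ be the complex given by Theorem \ref{main1} for $\partial P$. Then $P$ has a regular CW decomposition isomorphic to $X$ in which every cell of dimension $<d$ is the convex hull of its vertices. In particular, $X$ is homeomorphic to a $d$-ball.
\end{theorem}

The $d$-cells cannot in general be convex cross-polytopes (Example \ref{nonconvex}). By applying Theorem \ref{main1} to vertex links, we also obtain a criterion for manifolds. It is a balanced counterpart of the local criterion for stacked manifolds in \cite{MN2}; for $r=2$, see \cite{KN,JMNS}.

\begin{theorem}
\label{main3}
Let $\Delta$ be a closed balanced homology manifold of dimension $d-1$ and let $2\le r<d/2$. Then $\Delta$ has the balanced $(r-1)$-stacked property if and only if $h_{r-1}(\Delta)/\binom d{r-1}=h_{r+1}(\Delta)/\binom d{r+1}$.
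\end{theorem}

Our approach starts from an idea of Matsuoka and Murai \cite{MM}. Using Gr\"abe's theorem \cite{Gr}, they read multiplication in the canonical module as restriction of top homology classes to faces. It follows that a cycle passing through all facets of a Cohen--Macaulay complex embeds its Stanley--Reisner ring into the canonical module. We apply the same restriction maps to the complexes $\Delta_S$. When $\bg_r=0$ they become commuting operators on one vector space, and their common eigenvectors are octahedral spheres. Coning off these spheres and $\Delta$ gives a complex for which the embedding of \cite{MM} has zero cokernel, and this is why the cross-polytopes fit together into a homology ball.

The other main ingredient is Oba's theorem \cite{Ob}. The passage from equal ranks to commuting operators is modeled on the flat extension theorems for moment matrices \cite{CF,LM}. Filling in a skeleton, proving that the result is Cohen--Macaulay, and realizing it by Radon's theorem is the plan followed in the non-balanced case in \cite{MN}, building on \cite{Mc,BD}.

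\section{Octahedral cycles in balanced spheres}

The goal of this section is to find the cross-polytopes. We fix an algebraically closed field $K$ of characteristic $2$ and write CM for Cohen--Macaulay over $K$. Let $R=K[x_v:v\in V]$, with the $\ZZ^d$-grading $\deg x_v=\ee_j$ for $v\in V_j$. For a graded module $M$ and $S\subset[d]$, let $M_S$ be its component of degree $\sum_{j\in S}\ee_j$. We abbreviate $S\cup\{j\}$ to $S\cup j$. Put
$$\theta_j=\sum_{v\in V_j}x_v,\qquad \Theta=(\theta_1,\dots,\theta_d).$$

Let $\Lambda$ be a simplicial complex consisting of colorful sets, $K[\Lambda]=R/I_\Lambda$ its Stanley--Reisner ring, and $A(\Lambda)=K[\Lambda]/\Theta K[\Lambda]$. Since $x_v^2=x_v\theta_j$ in $K[\Lambda]$ for $v\in V_j$, we have $A(\Lambda)=\bigoplus_{S}A(\Lambda)_S$. The definition of $h_S$ gives
\begin{align}
\label{links}
\sum_{v\in V_i}h_S(\lk_\Lambda(v))=h_S(\Lambda)+h_{S\cup i}(\Lambda)\qquad(i\notin S).
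\end{align}

A {\em chain of type $S$} is a $K$-valued function on the colorful sets of type $S$. For $v\in V_j$ and a chain $w$ of type $S\cup j$, where $j\notin S$, define a chain $\partial_vw$ of type $S$ by $(\partial_vw)(F)=w(F\cup v)$. For a colorful set $F$, put $\partial_F=\prod_{v\in F}\partial_v$. Since $K$ has characteristic $2$, the space
$$Z_S(\Lambda)=\widetilde H_{\#S-1}(\Lambda_S;K)$$
consists of the chains $w$ of type $S$ supported on $\Lambda$ such that $\sum_{v\in V_j}\partial_vw=0$ for all $j\in S$. Hence $Z_S(\Lambda)$ is the dual space of $A(\Lambda)_S$, and $\partial_v:Z_{S\cup j}(\Lambda)\to Z_S(\Lambda)$ is the transpose of multiplication by $x_v$. The map $\partial_v$ restricts a top cycle to the link of $v$, so it is also the map which describes multiplication by $x_v$ on the degree $0$ part of $\omega_{K[\Lambda_{S\cup j}]}$ in \cite[Lemma 2.1]{MM}. For a pure complex $C$, we write $[C]$ for the sum of its facets.

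We need two known results. Let $\Delta$ be a balanced homology sphere of dimension $d-1$ and let $[d]=J_1\sqcup\dots\sqcup J_m$ be a partition. Put $\aaa=(\#J_1,\dots,\#J_m)$, and grade $K[\Delta]$ by $\ZZ^m$ so that the variables with colors in $J_k$ have degree $\ee_k$. Let $A'$ be the quotient of $K[\Delta]$ by $\#J_k$ generic linear forms of degree $\ee_k$ for each $k$. The next lemma follows from \cite[Theorem 4.1]{St1} and \cite[II Theorem 5.1]{St}.

\begin{lemma}[Stanley]
\label{stanley}
The dimension of $A'_\bb$ is the sum of $h_S(\Delta)$ over all $S$ such that $\#(S\cap J_k)=b_k$ for every $k$. Moreover, the multiplication $A'_\bb\times A'_{\aaa-\bb}\to A'_\aaa\cong K$ is a perfect pairing.
\end{lemma}

For the partition into singletons, $A'$ becomes $A(\Delta)$ after rescaling the variables. In particular, $h_S(\Delta)=h_{[d]\setminus S}(\Delta)$ and
\begin{align}
\label{span}
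Z_S(\Delta)=\mathrm{span}_K\{\partial_F[\Delta]: F\mbox{ has type }[d]\setminus S\}.
\end{align}

\begin{lemma}[{Oba \cite[Theorem 1.1]{Ob}}]
\label{oba}
Let $\ell_k$ be a generic linear form of degree $\ee_k$ for each $k$. If $0\le 2\bb\le\aaa$, then multiplication by $\prod_k\ell_k^{a_k-2b_k}$ is an isomorphism $A'_\bb\to A'_{\aaa-\bb}$.
\end{lemma}

Oba states this over a purely transcendental extension of $K$. The form above follows because the conclusion is a Zariski open condition on the coefficients of the linear forms.

Lemma \ref{oba} says little about $A(\Delta)$ itself, where it only allows $\bb=0$. We will apply it with colors merged in pairs, and then separate the pairs one at a time. A {\em frame of length $m$} is a sequence $\pi=(J_1,\dots,J_m;j)$, where the {\em blocks} $J_k\subset[d]$ are pairwise disjoint sets of size $1$ or $2$ and $j$ is a color in none of them. A {\em transversal} of $\pi$ is a set consisting of one color from each block.

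Given a frame $\pi$, let $\Theta_\pi$ consist of $\#J_k$ generic linear forms in the variables with colors in $J_k$, for each $k$, and one generic linear form of color $j$. Let $\ell$ be another generic linear form of color $j$. Let $M_\pi(\Lambda)$ and $M^+_\pi(\Lambda)$ be the subspaces of $K[\Lambda]/(\Theta_\pi)$ spanned by the monomials $\prod_{v\in F}x_v$ with $F$ of type $S$ and of type $S\cup j$, respectively, where $S$ runs over the transversals. Multiplication by $\ell$ gives a map
$$\mu_\pi(\Lambda):M_\pi(\Lambda)\longrightarrow M_\pi^+(\Lambda).$$
Suppose that $\Lambda$ is $\Delta$ or the link of a vertex whose color does not occur in $\pi$. We complete the blocks to a partition of the colors of $\Lambda$ by adding singletons. The two spaces are then graded components of the corresponding algebra $A'$, so
\begin{align}
\label{dims}
\dim_K M_\pi(\Lambda)=\sum_Sh_S(\Lambda),\qquad \dim_K M^+_\pi(\Lambda)=\sum_Sh_{S\cup j}(\Lambda),
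\end{align}
where both sums are over the transversals.

Part (i) of the next lemma is known \cite{JM,Ob}, and the averaging in its proof goes back to \cite{GKN}.

\begin{lemma}
\label{numerical}
Let $\Delta$ be a balanced homology sphere of dimension $d-1$ and let $r\ge1$.
\begin{itemize}
\item[(i)] If $2r-1\le d$, then $\bg_r(\Delta)\ge0$.
\item[(ii)] If $2r\le d$ and $\bg_r(\Delta)=0$, then $h_S(\Delta)$ has the same value for all $S$ of size $r-1$ or $r$.
\end{itemize}
\end{lemma}

\begin{proof}
For a frame $\pi=(J_1,\dots,J_{r-1};j)$, put $\delta(\pi)=\sum_S(h_{S\cup j}(\Delta)-h_S(\Delta))$, summed over the transversals. Suppose that all blocks have size $2$. Apply Lemma \ref{oba} with $b_k=1$ on these blocks and $b_k=0$ on the added singletons. The product of linear forms occurring there has a factor of color $j$. Hence $\mu_\pi(\Delta)$ is injective and $\delta(\pi)\ge0$.

Now sum $\delta(\pi)$ over all frames of length $r-1$ with blocks of size $2$. Every pair $(S,j)$ with $\#S=r-1$ and $j\notin S$ occurs the same positive number of times. So the sum is a positive multiple of $\bg_r(\Delta)$, which proves (i).

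Under the assumptions of (ii), $\delta$ vanishes on all these frames. We show that it vanishes on every frame $\pi$ of length $r-1$, by induction on the number of blocks of size $1$. If $\{i\}$ is a block, then at most $2r-2$ colors occur in $\pi$, so there are two unused colors $k$ and $l$. Let $\pi_J$ be the frame obtained by replacing $\{i\}$ with $J$. Then
$$2\delta(\pi)=\delta(\pi_{\{i,k\}})+\delta(\pi_{\{i,l\}})-\delta(\pi_{\{k,l\}})=0.$$
Taking all blocks of size $1$, we get $h_{S\cup j}(\Delta)=h_S(\Delta)$ whenever $\#S=r-1$. This proves (ii), since the sets of size $r-1$ or $r$ form a connected poset.
\end{proof}

From now on until the end of Section \ref{filling}, $\Delta$ is a balanced homology sphere of dimension $d-1$ with $\bg_r(\Delta)=0$, where $2\le r\le d/2$. We write $N$ for the common value in Lemma \ref{numerical}(ii). For each color $j$ we fix a generic linear form $\ell_j=\sum_{v\in V_j}c_vx_v$; in particular, the $c_v$ are distinct.

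\begin{proposition}
\label{lefschetz}
For $j\notin S$, the map $\times\ell_j:A(\Delta)_S\to A(\Delta)_{S\cup j}$ is surjective if $\#S\ge r-1$ and injective if $\#S\le d-r$.
\end{proposition}

\begin{proof}
First note that
\begin{align}
\label{next}
h_{r+1}(\Delta)\ge N\tbinom d{r+1}.
\end{align}
This follows from Lemma \ref{numerical}(i) if $d\ge2r+1$, and from $h_{r+1}(\Delta)=h_{r-1}(\Delta)$ if $d=2r$.

We claim that $\mu_\pi(\Delta)$ is bijective for every frame $\pi$ of length $r-1$. Its source and target have the same dimension by \eqref{dims}, so injectivity suffices. We use induction on the number $s$ of blocks of size $1$. The case $s=0$ was shown in the previous proof.

Let $\pi=(J_1,\dots,J_{r-1};j)$ have $s\ge1$ blocks of size $1$, and let $i$ be a color which does not occur in $\pi$. Choose a block $\{k\}$ of $\pi$, and let $\sigma$ be the frame obtained by replacing it with $\{i,k\}$. By induction, $M^+_\sigma(\Delta)$ maps to zero in $K[\Delta]/(\Theta_\sigma,\ell)$. Fix $v\in V_i$ and pass from $K[\Delta]$ to its quotient $K[\lk_\Delta(v)][x_v]$, the ring of the star of $v$. The two forms belonging to $\{i,k\}$ become combinations of $x_v$ and variables of color $k$. We use one of them to eliminate $x_v$, and the other becomes a form of color $k$. This gives a choice of linear forms for which $\mu_\pi(\lk_\Delta(v))$ is surjective, so it is surjective for the generic choice as well. By \eqref{dims} and \eqref{links},
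\begin{align*}
\sum_{v\in V_i}\dim_K\ker\mu_\pi(\lk_\Delta(v))
&=\sum_S\big(h_S+h_{S\cup i}-h_{S\cup j}-h_{S\cup\{i,j\}}\big)\\
&=\sum_S\big(N-h_{S\cup\{i,j\}}\big),
\end{align*}
where $S$ runs over the transversals of $\pi$ and the $h$-numbers are those of $\Delta$. Sum this over all pairs $(\pi,i)$ with the given $s$. By symmetry, the right-hand sides add up to a positive multiple of $N\binom d{r+1}-h_{r+1}(\Delta)$, which is non-positive by \eqref{next}. Hence all the maps $\mu_\pi(\lk_\Delta(v))$ are injective.

Now fix such a pair $(\pi,i)$ and let $f\in\ker\mu_\pi(\Delta)$. Then $f$ restricts to zero in $M_\pi(\lk_\Delta(v))$ for every $v\in V_i$. Regard $M_\pi(\Delta)$ as a component $A'_\bb$ of the algebra $A'$ attached to $\pi$. The vanishing of these restrictions implies $x_vf=0$ in $A'$ for all $v\in V_i$. Since every monomial of degree $\aaa-\bb$ contains a variable of color $i$, Lemma \ref{stanley} gives $f=0$. This proves the claim.

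The case $s=r-1$ of the claim shows, after rescaling the variables, that $\times\ell_j:A(\Delta)_S\to A(\Delta)_{S\cup j}$ is bijective when $\#S=r-1$. Surjectivity passes to larger $S$, because
\begin{align}
\label{product}
A(\Lambda)_{S\cup j}=A(\Lambda)_{S\setminus T}\cdot A(\Lambda)_{T\cup j}\qquad(T\subset S)
\end{align}
for any $\Lambda$. Under the pairing of Lemma \ref{stanley}, the map for $S$ is the transpose of the map for $[d]\setminus(S\cup j)$. This gives injectivity for $\#S\le d-r$.
\end{proof}

Let $D_j=\sum_{v\in V_j}c_v\partial_v$ be the transpose of $\times\ell_j$. Thus $D_j:Z_{S\cup j}(\Delta)\to Z_S(\Delta)$ is bijective for $r-1\le\#S\le d-r$.

\begin{lemma}
\label{nothree}
Let $\#S=r$, and for each $j\in S$ let $U_j\subset V_j$ be a set of at least two points. If the join of the $U_j$ is contained in $\Delta$, then $\#U_j=2$ for all $j\in S$.
\end{lemma}

\begin{proof}
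Suppose $\#U_k\ge3$. For each $j\in S$, choose a non-zero function $y_j$ on $U_j$ with sum zero. We may choose $y_k$ so that also $\sum_vc_vy_k(v)=0$. Then the tensor product of the $y_j$ is a non-zero element of $Z_S(\Delta)$ killed by $D_k$, a contradiction.
\end{proof}

Next, we identify the spaces $Z_S(\Delta)$ in the middle ranks with one another. Let
$$\mathcal P=\{S\subset[d]:r-1\le\#S\le d-r+1\}.$$
Let $Z$ be the vector space of families $w=(w_S)_{\#S\le d-r+1}$ with $w_S\in Z_S(\Delta)$ which are {\em compatible}, that is, which satisfy $D_jw_{S\cup j}=w_S$ for $j\notin S$. Put $\varepsilon(w)=w_\emptyset\in K$.

\begin{lemma}
\label{operators}
\begin{itemize}
\item[(i)] For $S\in\mathcal P$, the map $Z\to Z_S(\Delta)$, $w\mapsto w_S$, is bijective.
\item[(ii)] For $v\in V_j$, there is a unique linear operator $\tau_v$ on $Z$ such that $(\tau_vw)_S=\partial_vw_{S\cup j}$ whenever $j\notin S$ and $\#S\le d-r$.
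\item[(iii)] The operators $\tau_v$, $v\in V$, commute with each other.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The maps $D_j$ commute and are bijective between members of $\mathcal P$. So they define a local system on the order complex of $\mathcal P$. As a rank-selected subposet of a Boolean lattice, $\mathcal P$ is shellable \cite[Theorem 4.1]{Bj}. Its order complex is pure of dimension $d-2r+2\ge2$, and is therefore simply connected. Hence every element of $Z_S(\Delta)$ extends uniquely to a compatible family on $\mathcal P$. This family extends uniquely to the sets $T$ of size $<r-1$, since the members of $\mathcal P$ containing $T$ form a connected poset.

(ii) The chains $\partial_vw_{S\cup j}$ form a compatible family on the subsets $S$ of $[d]\setminus\{j\}$ with $r-1\le\#S\le d-r$. This poset has at least two ranks and is connected. By (i), the family comes from a unique element $\tau_vw$ of $Z$. Applying the maps $D_k$ gives the formula for smaller $S$.

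(iii) Let $u\in V_i$ and $v\in V_j$ with $i\ne j$, and choose $S$ of size $r-1$ avoiding $i$ and $j$. Since $r+1\le d-r+1$, we have
$$(\tau_u\tau_vw)_S=\partial_u\partial_vw_{S\cup\{i,j\}}=(\tau_v\tau_uw)_S.$$
So $\tau_u$ and $\tau_v$ commute by (i). In particular, $\tau_F=\prod_{v\in F}\tau_v$ is well defined for a colorful set $F$. If $F$ has type $S$ and $\#S\le d-r+1$, then (ii) gives
\begin{align}
\label{entries}
w_S(F)=\varepsilon(\tau_Fw).
\end{align}
Thus, for each $S\in\mathcal P$, the functionals $\varepsilon\tau_F$ with $F$ of type $S$ span the dual of $Z$.

Now let $u,v\in V_j$. Choose disjoint sets $S,T\subset[d]\setminus\{j\}$ of size $r-1$. We can write $\varepsilon\tau_u=\varepsilon\alpha$ and $\varepsilon\tau_v=\varepsilon\beta$, where $\alpha$ and $\beta$ are linear combinations of the $\tau_F$ with $F$ of type $S$ and of type $T$, respectively. The operators $\alpha$ and $\beta$ commute with each other and with $\tau_u$ and $\tau_v$. Hence
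$$\varepsilon\tau_u\tau_v=\varepsilon\tau_v\alpha=\varepsilon\beta\alpha=\varepsilon\alpha\beta=\varepsilon\tau_u\beta=\varepsilon\tau_v\tau_u.$$
So $\gamma=\tau_u\tau_v-\tau_v\tau_u$ satisfies $\varepsilon\tau_F\gamma=\varepsilon\gamma\tau_F=0$ for all $F$ of type $S$, and $\gamma=0$.
\end{proof}

We now diagonalize these operators. Observe that an octahedral sphere $C$ with pairs $U_j$ satisfies
\begin{align}
\label{octa}
D_j[C_{S\cup j}]=\Big(\sum_{v\in U_j}c_v\Big)[C_S]\qquad(j\notin S),
\end{align}
and the scalar is non-zero because the $c_v$ are distinct.

\begin{proposition}
\label{cells}
There are octahedral spheres $C^1,\dots,C^N$ of type $[d]$ with the following properties.
\begin{itemize}
\item[(i)] For every $S\in\mathcal P$, the cycles $[C^1_S],\dots,[C^N_S]$ form a basis of $Z_S(\Delta)$. In particular, every face of $C^a$ with at most $d-r+1$ vertices belongs to $\Delta$.
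\item[(ii)] Let $C$ be an octahedral sphere of type $T$, where $\#T\ge r$, whose faces with at most $r$ vertices belong to $\Delta$. Then $C=C^a_T$ for a unique $a$.
\end{itemize}
\end{proposition}

\begin{proof}
By the definitions of $Z$ and $\tau_v$, for every $j$ we have
\begin{align}
\label{relations}
\sum_{v\in V_j}\tau_v=0,\qquad\sum_{v\in V_j}c_v\tau_v=\mathrm{id}_Z.
\end{align}
Let $w$ be a common eigenvector, say $\tau_vw=\chi_vw$ for all $v$. By \eqref{entries},
$$w_S(F)=\varepsilon(w)\prod_{v\in F}\chi_v.$$
Hence $\varepsilon(w)\ne0$ and the common eigenspace of $\chi$ is one-dimensional. We may assume $\varepsilon(w)=1$. Put $U_j=\{v\in V_j:\chi_v\ne0\}$. By \eqref{relations}, each $U_j$ has at least two elements. Since $w_S$ is supported on $\Delta$, Lemma \ref{nothree} shows that $\#U_j=2$. By \eqref{relations} again, $\chi$ is constant on $U_j$. Thus each $w_S$ is a non-zero multiple of $[(U_1*\dots*U_d)_S]$.

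We claim that the generalized common eigenspace of $\chi$ is also one-dimensional. Otherwise, its quotient by $Kw$ contains a common eigenvector. So there are $w'\in Z$ and scalars $\psi_v$, not all zero, such that
$$\tau_vw'=\chi_vw'+\psi_vw\qquad(v\in V).$$
Subtracting a multiple of $w$, we may assume $\varepsilon(w')=0$. Then \eqref{entries} gives
$$w'_S(F)=\sum_{v\in F}\psi_v\prod_{u\in F\setminus\{v\}}\chi_u.$$
Suppose that $\psi_v\ne0$ for some $v\in V_j\setminus U_j$, and take $S\ni j$ of size $r$. Then $w'_S(F)\ne0$ whenever $F$ consists of $v$ and one vertex of each $U_k$ with $k\in S\setminus\{j\}$. So the join of $U_j\cup v$ with these $U_k$ lies in $\Delta$, contradicting Lemma \ref{nothree}. Therefore $\psi|_{V_j}$ is supported on $U_j$. By \eqref{relations},
$$\sum_{v\in V_j}\psi_v=0,\qquad\sum_{v\in V_j}c_v\psi_v=0.$$
Since the $c_v$ are distinct, this forces $\psi|_{V_j}=0$ for every $j$, a contradiction.

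As $K$ is algebraically closed, it follows that $Z$ has a basis $w^1,\dots,w^N$ of common eigenvectors. Let $C^a$ be the octahedral sphere attached to $w^a$ as above. Then (i) follows from Lemma \ref{operators}(i).

Let $C$ be as in (ii). By \eqref{octa}, suitable non-zero multiples of the cycles $[C_S]$ form a compatible family on the connected poset of subsets $S\subset T$ of size $r-1$ or $r$. This family extends to an element $w\ne0$ of $Z$. Let $v\in V_j$ with $j\in T$. Looking at a component $S\subset T\setminus\{j\}$ of size $r-1$, we see that $w$ is an eigenvector of $\tau_v$, with non-zero eigenvalue exactly when $v\in C$. Any $w^a$ occurring in the expansion of $w$ has the same eigenvalues for these $\tau_v$, so $C^a_T=C$. The uniqueness of $a$ follows from (i).
\end{proof}

We call $C^1,\dots,C^N$ the {\em cells} of $\Delta$.

\section{Balanced stacked spheres}

It remains to understand how the cells fit together.

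\subsection{Filling in the skeleton}
\label{filling}

Let $\Gamma$ be the complex of all colorful sets $F\subset V$ such that every subset of $F$ with at most $d-r+1$ elements belongs to $\Delta$. Then $\Gamma$ contains $\Delta$ and all the cells, and
\begin{align}
\label{same}
\Gamma_S=\Delta_S\qquad\mbox{if }\#S\le d-r+1.
\end{align}
Let $\rho:A(\Gamma)\to\bigoplus_{a=1}^NA(C^a)$ be the restriction map.

\begin{lemma}
\label{basis}
\begin{itemize}
\item[(i)] $\rho$ is injective, and is bijective in degree $S$ if $\#S\ge r-1$.
\item[(ii)] $[\Delta]=[C^1]+\dots+[C^N]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Bijectivity in degree $S$ means that the cycles $[C^a_S]$ form a basis of $Z_S(\Gamma)$. Let $\#S\ge r-1$ and choose $T\subset S$ of size $r-1$. By Proposition \ref{lefschetz}, \eqref{same} and \eqref{product}, multiplication by $\prod_{j\in S\setminus T}\ell_j$ maps $A(\Gamma)_T$ onto $A(\Gamma)_S$. So $\dim_KZ_S(\Gamma)\le N$. By \eqref{octa}, the map $\prod_{j\in S\setminus T}D_j$ sends each $[C^a_S]$ to a non-zero multiple of $[C^a_T]$. Hence the $[C^a_S]$ are linearly independent and form a basis.

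If $\#S<r-1$, choose $T\supset S$ of size $r-1$. Multiplication by $\prod_{j\in T\setminus S}\ell_j$ embeds $(\ker\rho)_S$ into $(\ker\rho)_T=0$ by Proposition \ref{lefschetz}.

(ii) By (i), we have $[\Delta]=\sum_at_a[C^a]$ for unique $t_a\in K$. All these cycles are defined over $\FF_2$, so $t_a\in\FF_2$. Let $S\in\mathcal P$. By \eqref{span}, the $N$-dimensional space $Z_S(\Delta)$ is spanned by the $[C^a_S]$ with $t_a\ne0$. Hence $t_a=1$ for all $a$.
\end{proof}

\begin{lemma}
\label{cm}
$\Gamma$ is CM and $\Gamma=C^1\cup\dots\cup C^N$.
\end{lemma}

\begin{proof}
Let $\overline R=R/\Theta R$, which is a $\ZZ^d$-graded polynomial ring. We first show that
\begin{align}
\label{tor}
\Tor_2^{\overline R}(A(\Gamma),K)_S=0\qquad\mbox{if }\#S\ge r+2.
\end{align}
For a graded module $M$, compute $\Tor_2^{\overline R}(M,K)_S$ from the Koszul resolution of $K$. This involves only the components $M_T$ with $T\subset S$ and $\#T\ge\#S-3\ge r-1$. By Lemma \ref{basis}(i), we may therefore replace $A(\Gamma)$ with $\bigoplus_aA(C^a)$. In these degrees, $A(C^a)$ agrees with $\overline R/(x_v:v\notin C^a)$. The latter is a quotient of $\overline R$ by linear forms, so its $\Tor_2$ is concentrated in total degree $2$. This proves \eqref{tor}.

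Let $H=\Tor_1^R(K[\Gamma],\overline R)$ be the first Koszul homology of $\Theta$ on $K[\Gamma]$. We show that $H=0$. Multiplication by $\theta_j$ is a bijection $K[\Gamma]_{\bb-\ee_j}\to K[\Gamma]_\bb$ whenever $b_j\ge2$. So the Koszul complex is exact in such degrees, and $H=\bigoplus_SH_S$. If $\#S\le d-r+1$, then $H_S=0$ by \eqref{same}, since $\Delta$ is CM.

Let $\overline I$ be the image of $I_\Gamma$ in $\overline R$. Tensoring the exact sequence
$$0\longrightarrow H\longrightarrow I_\Gamma/\Theta I_\Gamma\longrightarrow\overline I\longrightarrow0$$
with $K$ over $\overline R$ gives an exact sequence
$$\Tor_2^{\overline R}(A(\Gamma),K)\longrightarrow H\otimes_{\overline R}K\longrightarrow I_\Gamma\otimes_RK.$$
Let $\#S\ge d-r+2$, so that $\#S\ge r+2$. The left term vanishes in degree $S$ by \eqref{tor}. The right term vanishes in degree $S$ because $\Gamma$ has no minimal non-face of type $S$. Thus $H$ has no minimal generator in any degree, and $H=0$. Hence $\Theta$ is a regular sequence on $K[\Gamma]$ \cite[Corollary 1.6.19]{BH} and $\Gamma$ is CM.

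Finally, $K[\Gamma]\to\bigoplus_aK[C^a]$ is a map of finitely generated graded free $K[\Theta]$-modules. It is injective modulo $\Theta$ by Lemma \ref{basis}(i), so it is injective. This means that every face of $\Gamma$ lies in a cell.
\end{proof}

\subsection{Proof of the main theorem}

Following \cite{MM}, a CM complex is called {\em uniformly CM} if the removal of any one facet leaves a CM complex of the same dimension. We use the following part of \cite[Theorem 1.1]{MM}.

\begin{lemma}[Matsuoka--Murai]
\label{uniform}
For a CM complex $\Sigma$ of dimension $d\ge1$, each of the following conditions is equivalent to the uniformly CM property.
\begin{itemize}
\item[(a)] Removing any one facet from $\Sigma$ decreases $\dim_KH_d(\Sigma;K)$.
\item[(b)] $K[\Sigma]$ embeds into its canonical module $\omega_{K[\Sigma]}$ by a homomorphism of degree $0$.
\end{itemize}
\end{lemma}

\begin{lemma}
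\label{criterion}
Let $\Sigma$ be a CM complex of dimension $d\ge1$. If $[\Sigma]$ is a cycle and $h_i(\Sigma)=h_{d+1-i}(\Sigma)$ for all $i$, then $\Sigma$ is a homology sphere.
\end{lemma}

\begin{proof}
The cycle $[\Sigma]$ passes through every facet, so Lemma \ref{uniform} gives an embedding $K[\Sigma]\to\omega_{K[\Sigma]}$ of degree $0$. The Hilbert series of $\omega_{K[\Sigma]}$ is $\sum_ih_{d+1-i}(\Sigma)t^i/(1-t)^{d+1}$, so the cokernel is zero. Hence $K[\Sigma]$ is Gorenstein. Since $\Sigma$ has non-zero top homology, it is a homology sphere \cite[II Theorem 5.1]{St}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $X$ be any balanced cross-polytopal complex whose $(d-1)$-skeleton $\Gamma=C^1\cup\dots\cup C^N$ contains $\Delta$. Put $C^0=\Delta$ and
$$\Sigma=\widehat X\cup(p_0*\Delta)=\bigcup_{a=0}^N(p_a*C^a).$$
We give the vertices $p_a$ a new color $0$, so that $\Sigma$ is balanced of dimension $d$. Since $h_S(C^a)=1$ for $a\ge1$, equation \eqref{links} gives, for $S\subset[d]$,
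\begin{align}
\label{hsigma}
h_S(\Sigma)=h_S(\Gamma),\qquad h_{S\cup0}(\Sigma)=h_S(\Delta)+N-h_S(\Gamma).
\end{align}

We first prove (iii) $\Rightarrow$ (ii). Let $X$ be as in (iii). Then $\Sigma$ is a closed homology manifold, and $\widetilde H_i(\Sigma;\FF_2)\cong H_i(X,\Delta;\FF_2)=0$ for $i\le d-r$. Since $d-r\ge d/2$, Poincar\'e duality shows that $\Sigma$ is a homology sphere. If $r-1\le\#S\le d-r+1$, then $\Gamma$ and $\Delta$ have the same rank-selected subcomplexes for $S$ and for $S'=[d]\setminus S$. By \eqref{hsigma},
$$h_S(\Delta)=h_S(\Sigma)=h_{S'\cup0}(\Sigma)=N.$$
So (ii) holds, and the constant in (ii) is the number of $d$-cells of $X$. The implication (ii) $\Rightarrow$ (i) is immediate.

Next we prove (i) $\Rightarrow$ (iii). If $r=1$, then $\Delta$ has $2d$ vertices. Every color occurs at least twice in a balanced homology sphere, so $\Delta$ is an octahedral sphere and all the assertions are clear. Let $r\ge2$, and let $X$ be formed from the cells of $\Delta$. By Lemma \ref{cm}, its $(d-1)$-skeleton is the complex $\Gamma$ of Section \ref{filling}. We check that $\Sigma$ satisfies the assumptions of Lemma \ref{criterion}.

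Let $y_a$ be the variable corresponding to $p_a$. As an $R$-module,
$$K[\Sigma]=K[\Gamma]\oplus\bigoplus_{a=0}^N\bigoplus_{k\ge1}y_a^kK[C^a].$$
The sequence $\Theta$ is regular on each summand, and the quotient is
$$A(\Gamma)\oplus\bigoplus_{a=0}^N\bigoplus_{k\ge1}y_a^kA(C^a).$$
Multiplication by $y_0+\dots+y_N$ raises the degree in the $y_a$ by one. It is clearly injective in positive degrees, and it is injective on $A(\Gamma)$ by Lemma \ref{basis}(i). Hence $\Sigma$ is CM. Also, the boundary of $[\Sigma]$ is $\sum_{a=0}^N[C^a]$, which is zero by Lemma \ref{basis}(ii).

By \eqref{same} and Lemmas \ref{basis} and \ref{cm}, we have $h_S(\Gamma)=h_S(\Delta)$ for $\#S\le d-r+1$ and $h_S(\Gamma)=N$ for $\#S\ge r-1$. Put $S'=[d]\setminus S$. Then \eqref{hsigma} gives
$$h_{S\cup0}(\Sigma)=
\begin{cases}
N=h_{S'}(\Sigma),&\mbox{if }\#S\le d-r+1,\\
h_S(\Delta)=h_{S'}(\Delta)=h_{S'}(\Sigma),&\mbox{if }\#S\ge r-1.
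\end{cases}$$
So the $h$-vector of $\Sigma$ is symmetric, and $\Sigma$ is a homology sphere by Lemma \ref{criterion}. Deleting the vertex $p_0$, we conclude that $\widehat X$ is a homology ball with boundary $\lk_\Sigma(p_0)=\Delta$. Together with \eqref{same}, this proves (iii).

Finally, let $X$ be any complex as in (iii). By Proposition \ref{cells}(ii), each of its $d$-cells is bounded by a cell of $\Delta$, and we saw above that it has $N$ of them. So $X$ is the complex just constructed. The description of its $d$-cells follows from Proposition \ref{cells}.
\end{proof}

\subsection{Balanced polytopes}

We use the following form of the generalized Schoenflies theorem, proved in \cite{Br}.

\begin{lemma}[Brown]
\label{brown}
If a combinatorial $(d-1)$-sphere is embedded piecewise linearly in $\RR^d$, then the closure of the bounded component of its complement is a topological $d$-ball bounded by that sphere.
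\end{lemma}

\begin{proof}[Proof of Theorem \ref{main2}]
The case $r=1$ is trivial. Let $r\ge2$, let $\Delta=\partial P$, and let $\Gamma$ and $C^1,\dots,C^N$ be as above.

We first show that the sets $\conv(F)$, $F\in\Gamma$, form a geometric realization of $\Gamma$. If not, there is a non-zero affine dependence among the vertices of $P$ whose positive and negative supports $F$ and $G$ are faces of $\Gamma$. Choosing it with minimal support, we have $\#F+\#G\le d+2$. We may assume that
$$\#F\le(d+2)/2\le d-r+1.$$
Then $F$ is the vertex set of a proper face of $P$. Since $G$ is disjoint from $F$, a hyperplane defining this face misses $\conv(G)$. This contradicts $\conv(F)\cap\conv(G)\ne\emptyset$.

Thus each $|C^a|$ is a piecewise linear sphere in $\RR^d$. Let $Q^a$ be the bounded component of its complement. Its closure is a $d$-ball by Lemma \ref{brown}, and it is contained in $\conv(|C^a|)$. In particular, this closure contains no vertex of $P$ outside $C^a$.

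Let $a\ne b$, and write $U_j^a$ for the pairs of $C^a$. The complex $C^a\cap C^b$ is an induced subcomplex of $C^b$. So $|C^b|\setminus|C^a|$ deformation retracts onto the join of the sets $U_j^b\setminus U_j^a$. By Proposition \ref{cells}(i), at most $r-2$ of these sets are empty, so at least two are non-empty. Hence $|C^b|\setminus|C^a|$ is connected and contains a vertex outside $C^a$. It therefore lies in the unbounded component of $\RR^d\setminus|C^a|$. This proves $Q^a\cap|\Gamma|=\emptyset$.

Since $Q^a$ is connected and misses $|C^b|$, it is either disjoint from $Q^b$ or contained in it. The second alternative is impossible, because $C^a$ has a vertex outside $C^b$. So the $Q^a$ are pairwise disjoint.

Finally, let $x\in P\setminus|\Gamma|$. A generic ray from $x$ crosses an odd number of facets of $\Delta$. By Lemma \ref{basis}(ii), it crosses an odd number of facets of some $C^a$, and then $x\in Q^a$. Hence $P$ is the disjoint union of $|\Gamma|$ and the open cells $Q^1,\dots,Q^N$.
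\end{proof}

\subsection{Balanced manifolds}

One more property of cells is needed to pass from links to manifolds.

\begin{lemma}
\label{apex}
Let $\Delta$ and $C^1,\dots,C^N$ be as in Proposition \ref{cells}, and let $\#S=r-1$. If $v$ is a vertex with $C^a_S\subset\lk_\Delta(v)$, then $v\in C^a$.
\end{lemma}

\begin{proof}
Apply \eqref{span} to $\lk_\Delta(v)$. It shows that $[C^a_S]$ is a linear combination of cycles $\partial_F[\Delta]$, where $F$ has type $[d]\setminus S$ and contains $v$. By Lemma \ref{basis}(ii), each of these is a sum of cycles $[C^b_S]$ with $v\in C^b$. The statement now follows from Proposition \ref{cells}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Summing \eqref{links}, we get $\sum_vh_i(\lk_\Delta(v))=(i+1)h_{i+1}(\Delta)+(d-i)h_i(\Delta)$. Hence, as in \cite{JM},
$$\sum_{v\in V}\bg_r(\lk_\Delta(v))=r(r+1)h_{r+1}(\Delta)-(d-r)(d-r+1)h_{r-1}(\Delta).$$
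By Lemma \ref{numerical}(i), the equality in the theorem therefore holds if and only if $\bg_r$ vanishes on all vertex links. Note that Theorem \ref{main1} applies to these links, since $2r\le d-1$. The balanced $(r-1)$-stacked property is inherited by vertex links, so the `only if' part follows.

Suppose now that $\bg_r$ vanishes on all vertex links. Call an octahedral sphere of type $[d]$ a cell of $\Delta$ if its faces with at most $d-r+1$ vertices belong to $\Delta$. If $C$ is such a cell and $v\in C$, then $\lk_C(v)$ is a cell of $\lk_\Delta(v)$. We claim that every cell $C'$ of $\lk_\Delta(v)$ arises in this way from a unique $C$.

Let $u$ be a vertex of $C'$. Since $r+1\le d-r$, the faces of $\lk_{C'}(u)$ with at most $r$ vertices belong to $\lk_\Delta(\{u,v\})$. Apply Proposition \ref{cells}(ii) and Lemma \ref{apex} to $\lk_\Delta(u)$. They show that there is a unique vertex $v_u\ne v$, of the same color as $v$, such that
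$$C(u)=\{v,v_u\}*\lk_{C'}(u)$$
is a cell of $\lk_\Delta(u)$.

Let $\{u,u'\}$ be an edge of $C'$, and choose $S$ of size $r-1$ avoiding the colors of $v,u,u'$. The complex $u*v_{u'}*C'_S$ lies in $C(u')$ and its faces have at most $r+1\le d-r$ vertices, so it lies in $\Delta$. Thus $\lk_\Delta(u)$ contains the join of $\{v,v_u,v_{u'}\}$ with $C'_S$, and Lemma \ref{nothree} gives $v_u=v_{u'}$. Since $C'$ is connected, $v'=v_u$ does not depend on $u$.

Put $C=\{v,v'\}*C'$. Every face of $C$ with at least two vertices contains some $u\in C'$, and $\lk_C(u)=C(u)$. So $C$ is a cell of $\Delta$. It is the only one with $\lk_C(v)=C'$, by the uniqueness of $v_u$. This proves the claim.

Let $X$ be formed from all the cells of $\Delta$. By the claim and Theorem \ref{main1}, the link in $\widehat X$ of each $v\in V$ is a homology ball with boundary $\lk_\Delta(v)$. The link of each $p_a$ is an octahedral sphere. Hence $X$ is a homology manifold with boundary $\Delta$, and its faces of dimension $\le d-r$ belong to $\Delta$ by construction.
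\end{proof}

\subsection{Examples and questions}

The first example shows that the range of $r$ in Theorem \ref{main1} cannot be enlarged. The second explains why Theorem \ref{main2} is stated for CW decompositions.

\begin{example}
If $d=2r-1$, then $\bg_r=0$ for every balanced homology sphere, by the symmetry of the $h$-vector. Let $d=3$, $r=2$, and let $\Delta$ be the suspension of a hexagon. The hexagon has no $4$-cycle, so $\Delta$ does not contain the graph of an octahedral sphere of type $[3]$. Hence $\Delta$ does not have the balanced $1$-stacked property.
\end{example}

\begin{example}
\label{nonconvex}
Let $P'$ be a connected sum of two $5$-dimensional cross-polytopes along a facet $F$, and let $P$ be the bipyramid over $P'$. Then
$$h(P)=(1,11,30,40,30,11,1),$$
so $\bg_2(P)=5$ and $\bg_3(P)=0$. For $r=3$ there are two cells, namely the suspensions of the two summands. They meet in the suspension of $F$, which has two facets. Two convex polytopes with disjoint interiors meet inside a hyperplane, so they cannot share two facets. By the uniqueness in Theorem \ref{main1}, no realization of $P$ has such a decomposition into convex cross-polytopes.
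\end{example}

Convexity was essential in the proof of Theorem \ref{main2}. This suggests the following.

\begin{question}
Suppose that the complex $\Delta$ in Theorem \ref{main1} is a piecewise linear sphere with $\bg_r(\Delta)=0$. Is $X$ homeomorphic to a ball?
\end{question}

We worked in characteristic $2$ because Lemma \ref{oba} assumes a homology sphere over $\FF_2$.

\begin{question}
Does Theorem \ref{main1} hold for homology spheres over an arbitrary field?
\end{question}

\end{document}
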